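# A case-free proof of the Chapuy–Douvropoulos formula

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $W\subset GL(V)$ be an irreducible well-generated complex reflection group of rank $n$, with reflections $\mathcal R$ and reflecting hyperplanes $\mathcal R^*$. Its Coxeter number is $h=(|\mathcal R|+|\mathcal R^*|)/n$. A vector is *regular* if it lies on no reflecting hyperplane. A *Coxeter element* is an element having a regular eigenvector with eigenvalue $e^{2\pi i/h}$.

Fix a maximal chain $1=W_0\subset\dots\subset W_n=W$ of parabolic subgroups. Give each reflection $\tau\in W_j\setminus W_{j-1}$ the weight $\mathbf w(\tau)=\omega_j$, and let $J_j\in\mathbb CW$ be the sum of these reflections. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues on $V$ of $B(\omega)=\sum_\tau\mathbf w(\tau)(1-\tau)$.

**Theorem A** (Chapuy–Douvropoulos [CD, Theorems 1 and 2]). *We have*
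$$\sum_{\ell\ge0}\frac{t^\ell}{\ell!}\sum_{\substack{\tau_1,\dots,\tau_\ell\in\mathcal R\\ \tau_1\cdots\tau_\ell\text{ Coxeter}}}\mathbf w(\tau_1)\cdots\mathbf w(\tau_\ell)=\frac{e^{t\sum_\tau\mathbf w(\tau)}}{h}\prod_{j=1}^n(1-e^{-t\lambda_j}).$$
*Moreover, for a Coxeter element $c$, the class functions $\sum_{\chi\in\operatorname{Irr}W}\chi(c^{-1})\chi$ and $\sum_k(-1)^k\chi_{\Lambda^kV}$ agree on $\mathbb C[J_1,\dots,J_n]$.*

### Previous proofs

The proof in [CD] uses the classification. It treats the infinite families by Littlewood–Richardson calculations and the exceptional groups by computer, with 20 CPU days for $E_8$. A case-free proof is posed there as an open problem.

Michel [Mi] gave such a proof for Weyl groups, using Deligne–Lusztig theory. His extension to spetsial groups uses computer checks and the axioms of spetses, and omits six well-generated groups.

The unweighted formula is due to Chapuy and Stump [CS]. Douvropoulos [Do] derived it uniformly from the freeness theorem for Hecke algebras, whose proof is case by case for non-real groups. The symmetric group case of Theorem A is due to Burman and Zvonkine [BZ].

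### What is new

We give one argument for all $W$. It needs no classification, computer calculation or character values, and it does not assume the unweighted formula. Well-generation is used only through the existence of a Coxeter element, which the statement presupposes.

Call a reflection group $G$ *good* if each irreducible factor has a Coxeter element. A Coxeter element $c$ of $G$ is a product of one from each factor. Write $h_\tau$ for the Coxeter number of the factor containing the reflection $\tau$, and put
$$\beta_G=\sum_{\tau}\frac{1-\tau}{h_\tau},\qquad \kappa_G(u)=\#\{g\in G:gcg^{-1}=u\}.$$
The sum runs over the reflections of $G$. We extend $\kappa_G$ linearly to $\mathbb CG$. Theorem A follows by iterating an identity that involves no weights or towers.

**Theorem B.** *Let $W$ be good and let $W'$ be a maximal proper parabolic subgroup. Then $W'$ is good, and for every $w\in W'$,*
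$$\kappa_W(w\,e^{-t\beta_W})=(1-e^{-t})\,\kappa_{W'}(w\,e^{-t\beta_{W'}}).$$

To prove this, we view factorizations as branched covers of $\mathbb P^1$ and evaluate differentials at a point over $\infty$. The evaluation map vanishes only at covers coming from one line in $V/W$. Counting its zeros gives the identity.

### Results used

Besides textbook algebraic geometry, we use the following.

**(I) Reflection groups** [OT, Ch. 6], [Sp]. Stabilizers of vectors are generated by reflections. In an irreducible good group, the Coxeter elements form one conjugacy class, with centralizers of order $h$. Thus $\kappa_W$ is $h$ times the indicator function of that class. We also use the discriminant matrix, recalled in §3.

**(II) Admissible covers** [ACV, §§2–4]. For a finite group $G$, the branched $G$-covers of pointed rational curves are compactified by a proper Deligne–Mumford stack with projective coarse space. Its objects, the admissible covers, are nodal curves with a $G$-action whose quotient is a stable pointed tree of projective lines.

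**(III) Mumford's relation** [Mu], [BGP, Proposition 3.2]. Take a family of projective nodal curves with an action of a finite group $G$. For a representation $U$, let $\mathbb E_U$ be the bundle of equivariant $U$-valued differentials, meaning sections of the dualizing sheaf. The total rational Chern classes satisfy
$$\mathbf c(\mathbb E_{U^*})\,\mathbf c(\mathbb E_U^\vee)=1.$$
For a disconnected cover, apply this to one connected component and its stabilizer.

Several ideas come from earlier work. Lines in $V/W$ and their monodromy were studied by Looijenga, Bessis and Ripoll [Lo, Be, Ri]. Combining (III) with evaluation at a point is Mumford's device. Its use for counting covers is in the spirit of [ELSV]. Induction through maximal parabolic subgroups appears in [CD, Mi].

## 2. Theorem B implies Theorem A

For an irreducible group $G$ of rank $m$, the central element $B_G=\sum_\tau(1-\tau)$ has trace $\sum_H|G_H|=mh_G$ in the reflection representation. Here $G_H$ is the cyclic group fixing the hyperplane $H$. So $B_G$ acts as the scalar $h_G$. Consequently $\beta_j:=\beta_{W_j}$ acts on $V$ as the orthogonal projection onto $(V^{W_j})^\perp$. The $\beta_j$ commute, since $\beta_j$ is central in $\mathbb CW_j$.

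All but one of the irreducible factors of $W_j$ are factors of $W_{j-1}$. By induction on $j$, the element $B_G$ therefore lies in the span of $\beta_1,\dots,\beta_j$ for every factor $G$ of $W_j$. Hence we can write
$$tB(\omega)=t_1\beta_1+\dots+t_n\beta_n.$$
The projections are nested, so the eigenvalues are $t\lambda_j=t_j+\dots+t_n$. Applying Theorem B $n$ times gives
$$\kappa_W(e^{-tB(\omega)})=(1-e^{-t_n})\,\kappa_{W_{n-1}}\big(e^{-t_1\beta_1}\cdots e^{-(t_{n-1}+t_n)\beta_{n-1}}\big)=\dots=\prod_j(1-e^{-t\lambda_j}).$$
Multiplying by $e^{t\sum\mathbf w(\tau)}/h$ gives the first assertion.

Since $1-\tau$ has rank one on $V$, it acts on $\Lambda V$ as a derivation, as observed in [BZ]. So $\sum_k(-1)^k\chi_{\Lambda^kV}$ also takes the value $\prod_j(1-e^{-t\lambda_j})$ on $e^{-tB(\omega)}$. By orthogonality, $\kappa_W=\sum_\chi\chi(c^{-1})\chi$. The two class functions thus agree on $\exp(\sum\omega_jJ_j)$. Comparing Taylor coefficients gives the second assertion. ∎

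## 3. A line in $V/W$

Let $G\subset GL(Y)$ be an irreducible reflection group of rank $m$, with basic invariants $f_1,\dots,f_m$ of degrees $d_j\ge2$. The invariant polynomial vector fields have a homogeneous basis $\theta_1,\dots,\theta_m$ over the invariants. Let $\theta_k$ raise degrees by $d_k^*$. We take $\theta_1$ to be the Euler field, and then $d_k^*>0$ for $k>1$.

If $\alpha_H$ is an equation of a reflecting hyperplane, then $\theta_k\alpha_H/\alpha_H$ is a homogeneous polynomial of degree $d_k^*$. The *discriminant matrix* $M=(\theta_kf_j)$ has invariant entries of positive degree. Up to a nonzero scalar, its determinant is
$$\Delta_G=\prod_H\alpha_H^{|G_H|},\qquad\deg\Delta_G=mh_G.$$

**Lemma 1.** *Suppose $G$ has a Coxeter element $c$, and put $\zeta=e^{2\pi i/h_G}$. After renumbering, $d_1,\dots,d_{m-1}<d_m=h_G$. Up to a scalar, $\Delta_G$ is monic of degree $m$ in $f_m$. The eigenvalue $\zeta$ of $c$ is simple, and $c$ fixes no nonzero vector.*

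*Proof.* Let $v$ be regular with $cv=\zeta v$. A homogeneous invariant that is nonzero at $v$ has degree divisible by $h_G$. Some term of $\det M$ is nonzero at $v$. Its $m$ factors have positive degrees summing to $mh_G$, so each has degree $h_G$. Thus the $d_j$ are the numbers $h_G-d_k^*$, which proves the first claim.

Now $f_j(v)=0$ for $j<m$ while $\Delta_G(v)\ne0$, which proves the second. Finally, the $\theta_k(v)$ form an eigenbasis of $c$ with eigenvalues $\zeta^{1+d_k^*}$, and $1<1+d_k^*<h_G$ for $k>1$. ∎

**Lemma 2.** *Suppose $G$ is good. Let a finite group act on $Y$ through $G$, and on a nodal curve $C$ with quotient a tree $P$ of projective lines. Let $z:P\to\mathbb P^1$ be a coordinate on one component and a finite constant on each other component. Let $x$ be an equivariant $Y$-valued function on $C$, holomorphic except over $z=\infty$, where $x\sim vz^{1/h_G}$ with $v$ regular.*

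*Then $f_1(x),\dots,f_{m-1}(x)$ are constant, and $f_m(x)$ is a polynomial of degree one in $z$. If $x$ vanishes at some point over $z=0$, then its values over $z\ne0,\infty$ are regular vectors.*

*Proof.* Each $f_j(x)$ descends to $P$ and is constant on the components without a pole. It is therefore a polynomial in $z$ of degree at most $d_j/h_G$. Lemma 1 and $f_m(v)\neq0$ give the first claim. In the last case the invariants are $(0,\dots,0,az)$ with $a\ne0$, so $\Delta_G(x)$ is a nonzero multiple of $z^m$. ∎

Both sides of Theorem B factor over irreducible components, so **from now on $W$ is irreducible and good**. Write
$$W'=G_1\times\dots\times G_r,\qquad V=X\oplus V_1\oplus\dots\oplus V_r,$$
where $X$ is the line fixed by $W'$ and $G_i$ acts irreducibly on $V_i$. For $0\ne b\in X$, use the invariants of $W$ to define
$$\Gamma=\{x\in V:f_j(x)=f_j(b)\text{ for }j<n\},\qquad z=f_n-f_n(b).$$
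Then $z:\Gamma\to\mathbb C$ is the quotient by $W$. Put $\nu_G=\sum_\tau1/h_\tau$.

**Lemma 3.** *After rescaling $b$, the map $z$ is unbranched outside $\{0,1\}$. Lift $[0,1]$ to a branch $\gamma(z)$ of $\Gamma$ with $\gamma(0)=b$. The stabilizer $W''$ of $\gamma(1)$ has rank one.*

*Put $G_0=W''$ and let $V_0$ be its root line. Write $h_i=h_{G_i}$, and put $a_0=1$ and $a_i=0$ for $i\ge1$. Then:*

1. *Near $z=a_i$, the $V_i$-component of $\gamma$ is $\gamma_i=(z-a_i)^{1/h_i}(v_i+o(1))$, with $v_i$ regular for $G_i$.*
2. *The monodromies $c'$ and $c''$ of $\gamma$ about $0$ and $1$ are Coxeter elements of $W'$ and $W''$, and $c'c''$ is a Coxeter element of $W$. In particular $W'$ is good.*
3. *Only the identity of $W'$ commutes with both $c'$ and $c''$.*
4. *$\nu_W=\nu_{W'}+\nu_{W''}$.*

*Proof.* Consider any branch $\gamma$ near a point $z=a$. Let $G\subset GL(Y)$ be an irreducible factor, of rank $m$, of the stabilizer of $\gamma(a)$. Let $y$ be the $Y$-component of $\gamma$. The basic $G$-invariants $f(y)$ are single-valued and tend to zero at $a$. Hence $M(y)=(z-a)M_1(z)$ with $M_1$ holomorphic, and $\Delta_G(y)$ vanishes to order at least $m$.

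If the order is exactly $m$, then $M_1(a)$ is invertible. In that case
$$(z-a)\frac{dy}{dz}=\sum_k\phi_k\,\theta_k(y),\qquad\text{where }\phi=M_1^{-1}\frac{df(y)}{dz}\text{ is holomorphic.}$$
So $(z-a)\frac d{dz}\log\alpha_H(y)\to\phi_1(a)$ for every hyperplane $H$ of $G$. All the $\alpha_H(y)$ therefore vanish to the same order, which must be $m/\deg\Delta_G=1/h_G$. This gives an expansion as in (1).

The restriction of $\Delta_W$ to $\Gamma$ is a polynomial of degree $n$ in $z$. By the above, its order at each point is at least the rank of the stabilizer, and so at least $n-1$ at $0$.

At infinity, the invariants of $z^{-1/h}\gamma$ tend to $(0,\dots,0,1)$, so $\gamma\sim vz^{1/h}$ with $v$ regular. The monodromy along a large circle is thus a Coxeter element. It cannot fix $b$, so $0$ is not the only zero of $\Delta_W$. There is therefore exactly one other zero, and it is simple. Rescale $b$ to put it at $1$. All the order bounds are now equalities, which proves (1) and (2).

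Suppose $g\in W'$ commutes with $c=c'c''$. By Lemma 1, the regular eigenvector $v$ of $c$ is an eigenvector of $g$. The vector $c^{-1}b-b=c''^{-1}b-b$ spans $V_0$, so it is not orthogonal to $v$. Hence $b$ is not orthogonal to $v$. Since $gb=b$, this forces $gv=v$, so $g=1$. This proves (3).

For (4), the $|W|$-th power of $\prod_H\alpha_H^{|W_H|-1}$ restricts on $\Gamma$ to a polynomial in $z$. Its degree is $|W|\nu_W$. By (1), its zeros at $0$ and $1$ have orders $|W|\nu_{W'}$ and $|W|\nu_{W''}$. ∎

## 4. Proof of Theorem B

Fix $w\in W'$ and $\ell\ge1$. Let $\mathcal T$ be the set of $\ell$-tuples of reflections for which $w\tau_1\cdots\tau_\ell$ is a Coxeter element.

### Step 1. The family of covers

Choose distinct nonzero numbers $z_1,\dots,z_\ell$, and standard loops about $0,z_1,\dots,z_\ell$ based near $0$. A tuple in $\mathcal T$ defines a possibly disconnected $W$-cover $z:C\to\mathbb P^1$ with monodromies $w,\tau_1,\dots,\tau_\ell$. The base sheet determines a point $o$ over $0$ with stabilizer $\langle w\rangle$. Up to order, the resulting list of $|\mathcal T|$ pointed covers does not depend on the loops.

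By (II), a finite base change and resolution of singularities, these covers extend to a family of admissible covers $C_s\to P_s$ over a smooth projective base $S$ of pure dimension $\ell-1$. We arrange that the list occurs exactly $d$ times over a general point of $\overline M_{0,\ell+2}$, for some $d\ge1$. We also arrange that the family has sections $o$ over $0$ and $q$ over $\infty$.

Each $P_s$ has a function $z$, unique up to scale, that vanishes at the marked point $0$ and has just a simple pole at $\infty$. By stability, its values $z_j$ at the other marked points are not all zero. They define a morphism
$$\mathrm{br}=[z_1:\dots:z_\ell]:S\to\mathbb P^{\ell-1}.$$
Since $z^{-1/h}$ is a coordinate at $q$, the cotangent line $\mathbb L$ at $q$ satisfies $\mathbb L^{\otimes h}\cong\mathrm{br}^*\mathcal O(1)$. Hence
$$\int_Sc_1(\mathbb L)^{\ell-1}=\frac{d\,|\mathcal T|}{h^{\ell-1}}.\tag{1}$$

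### Step 2. The evaluation map

Let $\mathbb E$ be the bundle of equivariant $V^*$-valued differentials with at most simple poles along $Wo$, whose residue at $o$ annihilates $X$. Put $\mu=\dim V^w$.

An equivariant locally constant function $C_s\to V$ is zero, because its value at $q$ is fixed by a Coxeter element. By Serre duality, residues can therefore be prescribed freely. This gives an exact sequence
$$0\to\mathbb E_{V^*}\to\mathbb E\to(V^w/X)^*\otimes\mathcal O_S\to0.$$
For a smooth fibre $C$, the groups $H^0(C,V)^W$ and $H^2(C,V)^W$ vanish for the same reason. The Euler characteristic of $H^*(C,V)^W$ is $-n\ell+\mu+\ell(n-1)=\mu-\ell$. The Hodge decomposition then gives $\operatorname{rk}\mathbb E_{V^*}+\operatorname{rk}\mathbb E_V=\ell-\mu$. Together with (III), we obtain
$$\operatorname{rk}(\mathbb E\oplus\mathbb E_V^\vee)=\ell-1,\qquad\mathbf c(\mathbb E\oplus\mathbb E_V^\vee)=1.\tag{2}$$

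On each component of $S$, the monodromy of a large circle near $q$ is a Coxeter element. Let $v$ be its regular $e^{2\pi i/h}$-eigenvector, and define
$$\sigma:\mathbb E\to\mathbb L,\qquad\eta\mapsto\langle\eta(q),v\rangle.$$

### Step 3. Where $\sigma$ vanishes

Let $D'$ and $D''$ be the closed discs of radius $1/3$ about $0$ and $1$. Let $\Gamma'$ and $\Gamma''$ be the connected components of $\Gamma$ over these discs that contain $\gamma(0)$ and $\gamma(1)$. Their stabilizers are $W'$ and $W''$.

Call a pointed cover *special* if its part over $\mathbb C$ is obtained from $\Gamma$ by the following surgery:

- Replace $\Gamma'$ by a $W'$-cover $C'$ with the same boundary, containing $o$.
- Replace $\Gamma''$ by a $W''$-cover $C''$ with the same boundary.
- Do the same on all $W$-translates.

Nodal covers are allowed. As long as the $z_j$ stay inside the discs, being special is locally constant in families. Indeed, moving branch points or pinching circles changes neither the cover outside the discs nor the set of connected components over them.

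**Claim 1.** *If $\sigma$ vanishes on the fibre $\mathbb E_s$, then, after rescaling $z$, all $z_j$ lie in $\{0,1\}$ and $C_s$ is special.*

Consider the principal part $vz^{1/h}$ at $q$, together with its translates. Its residue pairing with $\mathbb E_s$ is a nonzero multiple of $\sigma$. So by Serre duality it is the principal part of an equivariant meromorphic function $x:C_s\to V$ with no other poles and with $x(o)\in X$.

Over the $j$-th marked point, the value of $x$ is fixed by a reflection. Some $z_j$ is nonzero, so Lemma 2 gives $x(o)\ne0$. By the same lemma, we can rescale $x$ and $z$ so that $x(o)=b$ and $x$ maps into $\Gamma$ compatibly with $z$.

Each $z_j$ is then a zero of $\Delta_W|_\Gamma$, so $z_j\in\{0,1\}$. Outside the discs, $x$ is an isomorphism of $W$-covers. Taking $C'=x^{-1}(\Gamma')$ and $C''=x^{-1}(\Gamma'')$ proves the claim.

### Step 4. The order of vanishing

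Let $\ell\ge2$. By symmetry it suffices to work near the point $p\in\mathbb P^{\ell-1}$ whose first $k$ coordinates are $0$ and whose other coordinates are $1$, where $k<\ell$. Normalize $z_\ell=1$.

In a special cover, the monodromy at $z_j$ in $C'$ or $C''$ lies in one group $G_{i(j)}$. Call $i(j)$ the *type* of $j$. The functions $u_j=z_j-a_{i(j)}$, for $j<\ell$, are coordinates at $p$.

**Claim 2.** *Let $\epsilon\mapsto s(\epsilon)$ be a holomorphic arc of special covers, smooth for $\epsilon\ne0$, with $\mathrm{br}(s(0))=p$. Along this arc,*
$$\operatorname{ord}\sigma=\min_{j<\ell}\frac{\operatorname{ord}u_j}{h_{i(j)}}.$$

Let $\eta$ be a section of $\mathbb E$ along the arc. Outside the discs, $C=\Gamma$, and the invariant form $\langle\eta,\gamma\rangle$ descends to the $z$-line. Its residue at infinity is $\sigma(\eta)$ up to a unit. So, up to a unit,
$$\sigma(\eta)=\oint_{\partial D'}\langle\eta,\gamma\rangle+\oint_{\partial D''}\langle\eta,\gamma\rangle.$$
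Compute these integrals on $C'$ and $C''$, using $V=X\oplus\bigoplus_{i\ge1}V_i$ and $V=V_0^\perp\oplus V_0$ respectively. The components of $\eta$ and $\gamma$ along $X$, or along $V_0^\perp$, descend holomorphically to the disc and contribute nothing. Thus
$$\sigma(\eta)=\sum_{i=0}^rI_i,\qquad I_i=\oint\langle\eta_i,\gamma_i\rangle.$$

Only the $G_i$-part of the monodromy acts on $\eta_i$. The contour of $I_i$ can therefore be shrunk across branch points of other types. If no $j<\ell$ has type $i$, it shrinks to $a_i$. There $\gamma_i$ vanishes and $\eta_i$ has at most a simple pole, so $I_i=0$.

Otherwise choose $j<\ell$ of type $i$ with $\operatorname{ord}u_j$ minimal, and put $\xi=(z-a_i)/u_j$. This function takes the values $0,1,\infty$ at three marked points, so it becomes a coordinate on one component of $P_{s(0)}$. Shrink the contour to $|\xi|=R$, with $R$ large and fixed. Lemma 3(1) gives, as $\epsilon\to0$ along a ray,
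$$I_i=u_j^{1/h_i}\big(\Lambda_i(\eta|_{\epsilon=0})+o(1)\big),\qquad\Lambda_i(\eta)=\oint_{|\xi|=R}\langle\eta_i,v_i\xi^{1/h_i}\rangle.$$
The claim follows once we show that these functionals $\Lambda_i$ on $\mathbb E_{s(0)}$ are linearly independent.

Fix such an $i$. Let $Q$ be the part of $C'$, or of $C''$ if $i=0$, lying over the closure of $\{\xi\ne\infty\}\subset P_{s(0)}$. Consider the equivariant $V_i^*$-valued differentials on $Q$, allowing simple poles along $W'o$ when $i\ge1$. By $W$-equivariance and extension by zero, they give elements of $\mathbb E_{s(0)}$. Every $\Lambda_{i'}$ with $i'\ne i$ vanishes on these elements.

Suppose $\Lambda_i$ also vanished on all of them. Serre duality would then give an equivariant meromorphic function $x:Q\to V_i$ whose only poles lie over $\xi=\infty$, where $x\sim v_i\xi^{1/h_i}$. For $i\geq1$ it would satisfy $x(o)=0$. For $i=0$ it would vanish over the $\ell$-th marked point, being fixed there by a reflection. In both cases $x$ vanishes at a point over $\xi=0$, so Lemma 2 makes its values over $\xi=1$ regular. But over the $j$-th marked point they are fixed by reflections of $G_i$. This contradiction proves the claim.

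### Step 5. The count

We show that
$$\frac{|\mathcal T|}{h^{\ell-1}}=\sum_{k=0}^{\ell-1}\binom\ell k\sum_{\text{special}}\ \prod_{j<\ell}\frac1{h_{i(j)}}.\tag{3}$$
The inner sum runs over the tuples that give special covers when $z_1,\dots,z_k\in D'$ and $z_{k+1},\dots,z_\ell\in D''$.

If $\ell=1$, then $\mathbb E=0$ by (2). Every cover is then special by Claim 1, and (3) holds.

Let $\ell\ge2$. By Claim 1, $\sigma$ vanishes only over finitely many points of $\mathbb P^{\ell-1}$. After blowing up $S$, its image is $\mathbb L(-Z)$ for a divisor $Z$. Put $\delta=c_1(\mathbb L)-[Z]$. By (2),
$$(1+\delta)^{-1}=\mathbf c(\ker\sigma\oplus\mathbb E_V^\vee).$$
The bundle on the right has rank $\ell-2$, so $\delta^{\ell-1}=0$. Since $\mathrm{br}$ contracts $Z$ to points, the mixed terms vanish, and
$$\int_Sc_1(\mathbb L)^{\ell-1}=-\int_S(-[Z])^{\ell-1}.\tag{4}$$

Take a special component of the preimage of a small polydisc about $p$, and let $d'$ be its degree over the polydisc. Let $N$ be a common multiple of the $h_i$. After further blow-ups, the ideal $(u_j^{N/h_{i(j)}})_{j<\ell}$ pulls back to the ideal of a divisor. By Claim 2, this divisor is $NZ$ on our component.

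The ideal has multiplicity $\prod_{j<\ell}(N/h_{i(j)})$ at $p$. By the Segre class formula for multiplicity [Fu, §§4.2–4.3], the component contributes $d'\prod_{j<\ell}h_{i(j)}^{-1}$ to the right side of (4). Non-special components contribute nothing, by Claim 1. Using (1) and dividing by $d$ gives (3).

It remains to describe the special tuples. Choose the first $k+1$ loops inside $D'$, and the others inside $D''$, reached along the real axis. In a special cover the base sheet continues to $g\gamma$ for some $g\in W'$. So a tuple is special exactly when, for some $g\in W'$,
$$\tau_1,\dots,\tau_k\in W',\qquad w\tau_1\cdots\tau_k=gc'g^{-1},$$
$$\tau_{k+1},\dots,\tau_\ell\in gW''g^{-1},\qquad\tau_{k+1}\cdots\tau_\ell=gc''g^{-1}.$$
By Lemma 3(3), the tuple determines $g$.

Put $\rho_G=\sum_\tau\tau/h_\tau=\nu_G-\beta_G$. Summed over $g$, the first line has total weight $\kappa_{W'}(w\rho_{W'}^k)$. For each $g$, the second line has total weight $\kappa_{W''}(\rho_{W''}^{\ell-k})$, because $\kappa_{W''}$ is $h_0$ times the indicator function of $c''$. So (3) reads
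$$\kappa_W(w\rho_W^\ell)=\sum_{k=0}^{\ell}\binom\ell k\,\kappa_{W'}(w\rho_{W'}^k)\,\kappa_{W''}(\rho_{W''}^{\ell-k}).$$
The added term $k=\ell$ is zero. The identity also holds for $\ell=0$, since $w$ fixes $b$ and so is not a Coxeter element of $W$.

Multiply by $t^\ell/\ell!$, sum over $\ell$, and use Lemma 3(4):
$$\kappa_W(we^{-t\beta_W})=\kappa_{W'}(we^{-t\beta_{W'}})\,\kappa_{W''}(e^{-t\beta_{W''}}).$$
Finally, $W''$ is cyclic and $\beta_{W''}=1-\pi$, where $\pi$ is its averaging idempotent. Thus $e^{-t\beta_{W''}}=e^{-t}+(1-e^{-t})\pi$, and the last factor equals $1-e^{-t}$. This proves Theorem B, and with it Theorem A. ∎

## 5. A shortcut for real groups

This section is not needed above. For a finite Coxeter group, §§3–4 can be replaced by a short trace computation, analogous to Lusztig's restriction formula for the Coxeter variety [Lu].

Take $W'$ standard, and normalize the Hecke algebra by $(T_s-1)(T_s+y)=0$ with $y=e^{-t}$. Let $c$ be a product of the simple reflections. Springer's formula [GP, §9.2] says that $\chi_y(T_c)=\chi(c)\,y^{\beta(\chi)}$, where $\beta(\chi)$ is the scalar by which $\beta_W$ acts in $\chi$. Hence $\kappa_W(we^{-t\beta_W})=\sum_\chi\chi_y(T_c)\chi(w)$. By Frobenius reciprocity, Theorem B becomes
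$$\operatorname{tr}(T_c\mid\operatorname{Ind}U)=(1-y)\operatorname{tr}(T_{c'}\mid U)$$
for modules $U$ over the Hecke algebra of $W'$.

Take $b$ dominant. Then $\operatorname{Ind}U=\bigoplus_{p\in Wb}U_p$, where $U_p=T_g\otimes U$ and $g$ is the shortest element with $gb=p$. By Deodhar's lemma [GP, §2.1], $T_sU_p\subset U_p+U_{sp}$. The diagonal block is $0$, $1-y$ or $T_{g^{-1}sg}$, according as $\alpha_s(p)$ is positive, negative or zero.

The simple roots are independent, and each $T_s$ occurs once in $T_c$. So a term of $T_c$ returns to $U_p$ only if it never leaves $U_p$. Only the antidominant $p$ contributes, and it gives $(1-y)\operatorname{tr}(T_{c'}\mid U)$. ∎
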